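\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sL}{\mathsf L}
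\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\title{$1$-generic tensors with large symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetry group; Coppersmith--Winograd tensor; Bilinear forms; Alternative algebras}
\subjclass[2020]{15A69, 14L30, 17D05, 68Q17}

\begin{document}

\begin{abstract}
For every $m\ge5$ we classify the $1$-generic tensors in $\BC^m\ot\BC^m\ot\BC^m$ whose symmetry group has dimension greater than $\binom m2+4$ ($m$ even) or $\binom m2+3$ ($m$ odd). Both thresholds are attained, the first by infinitely many tensors. Conner, Gesmundo, Landsberg and Ventura treated dimension at least $\binom{m+1}2$ for $m\ge7$. We show that their list misses one tensor for each even $m$, and we give the correct list for all $m\ge2$. We also prove that a $1$-generic tensor whose symmetry group has dimension at least $\frac14(m^2+n^2)+4m$ is built from a smaller tensor and a symmetric or skew form of rank at least $n$. The quadratic terms of this bound are optimal.
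\end{abstract}

\maketitle

\section{Introduction}

A matrix is determined up to changes of bases by its rank. Tensors in $\BC^m\ot\BC^m\ot\BC^m$ admit no comparable classification, but one can hope to list those with the most symmetry, that is, the smallest orbits. Conner, Gesmundo, Landsberg and Ventura \cite{CGLV} began such a list under a nondegeneracy condition called $1$-genericity. This paper corrects their list, extends it to every $m$, and continues it to the point where, for even $m$, it stops being finite. Beyond that point we prove a structure theorem.

\subsection*{Motivation from matrix multiplication complexity}
The big Coppersmith--Winograd tensor \cite{CW} has long been the main input to the laser method for bounding the exponent of matrix multiplication. The limitations found in \cite{AFL} prompted a search for substitutes. This tensor is $1$-generic and has an unusually large symmetry group, and it was proposed in \cite{CGLV} to look for other tensors with these two properties.

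\subsection*{$1$-generic tensors}
Let $A,B,C$ have dimension $m\ge2$. We regard a tensor as a trilinear form $T$ on $A\times B\times C$, with slices $T_x=T(x,\cdot,\cdot)$, $T_y$ and $T_z$. It is \emph{$1$-generic} if none of the polynomials $\det T_x$, $\det T_y$, $\det T_z$ is zero. Its \emph{symmetry group} $G_T$ is its stabilizer in $GL(A)\times GL(B)\times GL(C)$, modulo the two-dimensional group of scalars that acts trivially. Put $d(T)=\dim G_T$.

Theorem 1.1 of \cite{CGLV} states that for $m\ge7$ a $1$-generic tensor has $d(T)<\binom{m+1}2$, with three exceptions for even $m$ and two for odd $m$. Holtrup and Zuiddam \cite{HZ} recently solved a companion problem from \cite{CGLV}: over all concise tensors the maximum of $d(T)$ is $m^2-1$. For $m\ge3$ their extremal tensors are not $1$-generic.

\subsection*{Notations and conventions}
Throughout,
\[
k=m-2,\qquad N=\binom{m+1}2,\qquad
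\tau=\begin{cases}\binom m2+4&m\text{ even},\\[2pt] \binom m2+3&m\text{ odd}.\end{cases}
\]
A \emph{core} of size $r$ is a trilinear form $P$ on $r$-dimensional spaces $A',B',C'$, together with nonzero linear forms $x_0,y_0,z_0$ on them. Let $\omega$ be a nondegenerate symmetric or skew form on a space $M$ of dimension $n=m-r\ge0$. Write $x=x'+x''\in A'\op M$, and likewise for $y$ and $z$. Define
\[
P\star\omega=P(x',y',z')+x_0\,\omega(y'',z'')+y_0\,\omega(z'',x'')+z_0\,\omega(x'',y'').
\]
Multiplying $x_0,y_0,z_0$ by nonzero constants does not change the isomorphism class, since the three copies of $M$ can be rescaled.

Complete $x_0$ to coordinates $x_0,\dots,x_{r-1}$ with dual basis $e_0,\dots,e_{r-1}$, and likewise on $B'$ and $C'$. Write $(ijl)=x_iy_jz_l$ and $[ijl]=(ijl)+(jli)+(lij)$. Two cores of size $4$ play a special role:
\[
E=[300]+[210]-[201],\qquad F=[210]+[301].
\]

\subsection*{Main Theorem}

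\begin{theorem}\label{main}
Let $m\ge5$ and let $T$ be $1$-generic. Then $d(T)\le\tau$, unless $T$ is isomorphic to one of the following tensors.

\textup{(a)} A tensor $P\star\omega$ from the table below. The form $\omega$ is symmetric in row 1 and skew in all other rows. Rows 7 and 9 each stand for three tensors, related by cyclic permutations of the factors.
\[
\begin{array}{r|l|c|c|l}
&P&m&d(T)&\text{name in \cite{CGLV}}\\ \hline
1&[100]&\text{any}&N&T_{CW,m-2}\\
2&[100]&\text{even}&N+m-2&T_{skewCW,m-2}\\
3&[200]+[110]&\text{odd}&N&T_{s\op skewCW,m-2}\\
4&E+(110)&\text{even}&N&T_{s+skewCW,m-2}\\ \hline
5&F&\text{even}&N&\\
6&(000)&\text{odd}&N-1&\\
7&(000)+(101)+(011)&\text{even}&N-1&\\
8&[200]+(111)&\text{odd}&N-1&\\
9&(000)+(210)+(120)+(011)+(102)&\text{odd}&N-1&\\
10&E+(111)&\text{even}&N-1&\\
11&F+(000)&\text{even}&N-1&\\
12&F+(111)&\text{even}&N-1&\\
13&F+(000)+(111)&\text{even}&N-2&
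\end{array}
\]

\textup{(b)} For $m=8$ or $m=10$, the tensor of row 2 plus $(\lambda_1\wedge\lambda_2\wedge\lambda_3)(x'',y'',z'')$, where the $\lambda_i$ span a three-dimensional isotropic subspace of $M^*$. Here $d(T)=35$ and $50$ respectively.

All these tensors are $1$-generic and pairwise non-isomorphic. The value $d(T)=\tau$ is attained for every $m\ge5$. For even $m$ it is attained by infinitely many non-isomorphic $1$-generic tensors.
\end{theorem}

Row 5 is a counterexample to \cite[Theorem 1.1]{CGLV} for every even $m\ge8$. It has $d(T)=N$, and $\det T_x$ is a multiple of $x_0^{m-2}x_1^2$, whereas in rows 1--4 it is a multiple of $x_0^m$. It degenerates to row 2 and its symmetry group is smaller by $m-2$ dimensions, while \cite[\S6]{CGLV} claims a difference of at least $m-1$. The corrected statement holds in every dimension. It refers to the \emph{skeletal} tensors of \cite{CGLV}, which we recall in \S\ref{skel}.

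\begin{theorem}\label{allm}
Let $m\ge2$ and let $T$ be $1$-generic. Then $d(T)\ge\binom{m+1}2$ if and only if $T$ is isomorphic to a tensor in rows 1--5 with core of size at most $m$, or $m=4$ and $T$ is skeletal.
\end{theorem}

The shape of the tensors in the table persists far below $\tau$. Let $n(T)$ be the largest $n$ such that $T\simeq P\star\omega$ with $\omega$ of rank $n$.

\begin{theorem}\label{struct}
Every $1$-generic tensor satisfies
\[
d(T)<\frac{m^2+n(T)^2}4+4m .
\]
For all even $m$ and $n$ with $4\le n\le m-2$, there is a $1$-generic tensor with $n(T)=n$ and $d(T)\ge\frac14(m^2+n^2)+2m$.
\end{theorem}

In particular, if $c\ge0$ and $d(T)\ge\frac12m^2-cm$, then $T$ has a core of size at most $4c+16$, whatever $m$ is. We do not determine the best linear term in Theorem \ref{struct}.

As in \cite{CGLV}, the proof of Theorem \ref{main} starts by degenerating $T$ to a skeletal tensor, which is governed by a bilinear form. We then use two further ideas. A transversal slice shows that a small loss of symmetry forces $T$ to keep a large classical group. The form also depends on choices, and if it is skew for every choice, then $T$ is the structure tensor of an alternative algebra. We reprove the parts of \cite{CGLV} that we need.

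\subsection*{Nondegenerate bilinear forms}
Let $H_\cB$ be the isometry group of a bilinear form $\cB$, with Lie algebra $\fh_\cB$. The first two cases below are contained in \cite[Lemma 1.2]{CGLV}. We also need the next value.

\begin{lemma}\label{forms}
Let $\cB$ be a nondegenerate bilinear form on $\BC^k$, $k\ge2$.
\begin{enumerate}
\item If $\cB$ is skew, then $\dim\fh_\cB=\binom{k+1}2$.
\item If $\cB$ is symmetric, or its symmetric part has rank one, then $\dim\fh_\cB=\binom k2$.
\item Otherwise $\dim\fh_\cB\le\binom{k-1}2+1$ for even $k$, and $\dim\fh_\cB\le\binom{k-1}2$ for odd $k$.
\end{enumerate}
\end{lemma}

\subsection*{Overview}
Sections \ref{sym} and \ref{first} contain the general tools, and \S\ref{formsproof} proves Lemma \ref{forms}. Theorems \ref{main} and \ref{allm} are proved in \S\ref{partone} and \S\ref{parttwo}, and Theorem \ref{struct} in \S\ref{structproof}. In \S\ref{br} we record a consequence for tensors of minimal border rank.

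\section{The symmetry group of a tensor}\label{sym}

Let $\fg=\fgl(A)\op\fgl(B)\op\fgl(C)$, and let $\tg_T$ be the set of $(U,V,W)\in\fg$ with
\[
T(Ux,y,z)+T(x,Vy,z)+T(x,y,Wz)=0 .
\]
Then $d(T)=\dim\tg_T-2$.

\begin{lemma}\label{factor}
If $T$ is $1$-generic and a linear form $\ell$ divides $\det T_x$, then $\ell\circ U\in\BC\ell$ for all $(U,V,W)\in\tg_T$.
\end{lemma}

\begin{proof}
The stabilizer of $T$ preserves $\det T_x$ up to scale. Its identity component therefore preserves each irreducible factor up to scale.
\end{proof}

Let $T$ be $1$-generic, and let $\Omega_A,\Omega_B,\Omega_C$ be the open sets on which the slices are nondegenerate. Following \cite{BL}, choose $(x,y)\in\Omega_A\times\Omega_B$ and identify $A$ and $B$ with $C^*$ by means of $T_y$ and $T_x$. Then $T(u,v,\gamma)=\gamma(uv)$ for a unital, possibly nonassociative, algebra $\cA=\cA_{x,y}$, and both $x$ and $y$ correspond to $1$. We have $\gamma\in\Omega_C$ exactly when the form $\gamma(uv)$ is nondegenerate. Conversely, a unital algebra with such a $\gamma$ has a $1$-generic structure tensor.

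Write $\sL_a,\sR_a$ for left and right multiplication by $a$. An algebra is \emph{alternative} if $\sL_a^2=\sL_{a^2}$ and $\sR_a^2=\sR_{a^2}$ for all $a$, or equivalently if its associator is alternating.

\begin{lemma}\label{der}
We have $d(T)\le2m-2+\dim\Der\cA$, with equality if $\cA$ is alternative.
\end{lemma}

\begin{proof}
Identify $\tg_T$ with the triples of endomorphisms of $\cA$ satisfying $W(uv)=(Uu)v+u(Vv)$. The map $(U,V,W)\mapsto(U1,V1)\in\cA\op\cA$ has kernel $\Der\cA$. If $\cA$ is alternative, then $\tg_T$ contains $(\sL_a+\sR_a,-\sL_a,\sL_a)$ and $(-\sR_a,\sL_a+\sR_a,\sR_a)$. These map to $(2a,-a)$ and $(-a,2a)$, so the map is onto.
\end{proof}

\section{Symmetry groups of tensors: first results}\label{first}

\subsection{Skeletal tensors}\label{skel}
Let $\cB$ be a nondegenerate form on a $k$-dimensional space $M$. Give $\cA_\cB=\BC1\op M\op\BC s$ the associative product with $uv=\cB(u,v)s$ for $u,v\in M$, and $sM=Ms=0$, $s^2=0$. Its structure tensor is the \emph{skeletal} tensor
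\[
S_\cB=[100]+x_0\langle y'',z''\rangle+y_0\langle x'',z''\rangle+z_0\,\cB(x'',y''),\qquad z''\in M^*.
\]
Its three determinants are powers of $x_0,y_0,z_0$. After identifying $M^*$ with $M$ and rescaling, the forms in cases (1) and (2) of Lemma \ref{forms} give rows 1--4 of the table.

A derivation of $\cA_\cB$ preserves $M\op\BC s$ and $\BC s$, so $\Der\cA_\cB=\fh_\cB\op\BC\op\Hom(M,\BC s)$. By Lemma \ref{der} and its proof,
\begin{equation}\label{dimS}
d(S_\cB)=3m-3+\dim\fh_\cB,\qquad \tg_{S_\cB}\simeq\fh_\cB\op M^{\op3}\op\BC^5,
\end{equation}
where the isomorphism is one of modules over any reductive subgroup of $H_\cB$. The dimension formula is due to \cite{CGLV}. Unital associative algebras with isomorphic structure tensors are isomorphic \cite{Albert}. Hence $S_\cB\simeq S_{\cB'}$ if and only if $\cB$ and $\cB'$ are congruent.

\subsection{Degeneration to a skeletal tensor}
Let $T$ be $1$-generic. Call $\pi=(x,y,\gamma)\in\Omega_A\times\Omega_B\times\Omega_C$ \emph{admissible} if $T(x,y,\gamma)=0$. For each $x\in\Omega_A$, a general $y$ extends to an admissible triple. Indeed, it suffices that $T(x,y,\cdot)$ is not proportional to one of the finitely many linear factors of $\det T_z$. The admissible triples form an open subset of a vector bundle over $\Omega_A\times\Omega_B$, and so an irreducible variety.

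In $\cA_{x,y}$ we have $\gamma(1)=0$, and $\ker\gamma$ is the left and the right orthogonal of $1$ for the form $\gamma(uv)$. This form therefore induces a nondegenerate form $\cB_\pi$ on $\ker\gamma/\BC1$. Write $\cA=\BC1\op M\op\BC s$ with $\ker\gamma=\BC1\op M$ and $\gamma(s)=1$, and give the summands degrees $0,1,2$. The product of $\cA$ is that of $\cA_{\cB_\pi}$ plus terms that lower the degree. Thus
\[
T=S+T_+,\qquad S=S_{\cB_\pi},
\]
where the grading defines a group $\BC^*$ that fixes $S$, and $T_+$ has only positive weights. This is the degeneration of \cite[\S5]{CGLV}; see \cite{HJNY} for the commutative case. The next lemma refines it by the usual method of transversal slices.

\begin{lemma}\label{slice}
Let $\Gamma\subset H_{\cB_\pi}$ be reductive.
\begin{enumerate}
\item After a change of bases that preserves the form $T=S+T_+$, we have
\[
d(S)-d(T)\ge\dim\,(\Gamma\times\BC^*)\cdot T_+ .
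\]
In particular $d(T)\le d(S)$, with equality only if $T\simeq S$.
\item If $\Gamma$ fixes $T=S+T_+$, then $\tg_T$ is isomorphic to a $\Gamma$-submodule of $\tg_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade $\fg$ and the space of tensors by the weights of $\BC^*$. Choose a $\Gamma\times\BC^*$-stable complement $\cC$ to $\fg\cdot S$, and a graded complement $\mathfrak m$ to $\tg_S$ in $\fg$. Suppose the part of $T$ of weight $i>0$ is $X\cdot S+c$, with $X$ of weight $i$ and $c\in\cC$. Applying $\exp(-X)$ replaces this part by $c$ and leaves lower weights unchanged. By induction we may assume $T_+\in\cC$.

On $\mathfrak m\op\cC$, the map $(X,c)\mapsto X\cdot T+c$ differs from the graded isomorphism $(X,c)\mapsto X\cdot S+c$ by a map that raises weights. So it is an isomorphism. The tangent space to the $\Gamma\times\BC^*$-orbit of $T$ lies in $\cC$, and hence is independent of $\mathfrak m\cdot T$. Since $\dim\mathfrak m=\dim\fg\cdot S$, this proves (1).

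For (2), the lowest weight component of an element of $\tg_T$ annihilates $S$. So the associated graded module of $\tg_T$ lies in $\tg_S$.
\end{proof}

\subsection{Tensors with a core}
Suppose a $1$-generic tensor is invariant under $Sp(M)$, $\dim M\ge2$, or $SO(M)$, $\dim M\ge4$, and that each factor is the sum of $M$ and a trivial module. There are no invariants in $M$ or $M^{\ot3}$, so by Schur's lemma
\begin{equation}\label{schur}
T=P\star\omega .
\end{equation}
The linear forms $x_0,y_0,z_0$ that arise here are nonzero. Indeed, when $x_0=0$ the rows of $T_x$ indexed by $M$ are all proportional, and $T_x$ is singular. The same remark shows that $x_0$ divides $\det T_x$ whenever $T=P\star\omega$ and $n\ge2$. If $\omega$ is skew, a Schur complement and the identity $\omega(x'',x'')=0$ give
\begin{equation}\label{det}
\det T_x=\text{const}\cdot x_0^n\det P_{x'} .
\end{equation}
In that case $T$ is $1$-generic if and only if $P$ is.

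Let $\omega(v,u)=\epsilon\,\omega(u,v)$. Let $\fp\subset\tg_P$ be the subalgebra preserving the lines spanned by $x_0,y_0,z_0$. Consider vectors $p_A\in\ker x_0$, $p_B\in\ker y_0$, $p_C\in\ker z_0$ and linear forms $\phi_A,\phi_B,\phi_C$, all on $A',B',C'$ respectively, such that
\begin{equation}\label{sys}
\begin{aligned}
P(p_A,\cdot,\cdot)&=-\epsilon\,\phi_Bz_0-y_0\phi_C,\\
P(\cdot,p_B,\cdot)&=-\epsilon\,\phi_Cx_0-z_0\phi_A,\\
P(\cdot,\cdot,p_C)&=-\epsilon\,\phi_Ay_0-x_0\phi_B.
\end{aligned}
\end{equation}
Let $\cZ$ be the space of these \emph{solutions}, and put $\nu=\dim\cZ$.

\begin{proposition}\label{coreprop}
If $T=P\star\omega$ is $1$-generic and $n\ge2$, then $\tg_T\simeq\fh_\omega\op(M\ot\cZ)\op\fp$ as an $H_\omega$-module. If a linear form on $A'$ divides $\det T_x$, it vanishes on $p_A$ for every solution.
\end{proposition}

\begin{proof}
Split $\tg_T$ into its even and odd parts under $-\mathrm{Id}_M\in H_\omega$.

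An even element is block diagonal. Its blocks on $A',B',C'$ annihilate $P$ and multiply $x_0,y_0,z_0$ by scalars $a,b,c$. Its blocks on $M$ satisfy $V^*+W=-a$, $W^*+U=-b$ and $U^*+V=-c$, where $*$ is the adjoint for $\omega$. This system has a scalar solution, and its homogeneous solutions are $U=V=W\in\fh_\omega$. So the even part is $\fh_\omega\op\fp$.

The odd part of $\fg$ is a sum of copies of the irreducible module $M$. Hence the odd part of $\tg_T$ is spanned by elements with $Ux=\phi_A(x')u+\omega(u,x'')p_A$ and similar $V,W$, where $u\in M$ is arbitrary. Lemma \ref{factor} gives the last assertion, and in particular $x_0(p_A)=y_0(p_B)=z_0(p_C)=0$. Given this, the condition that $(U,V,W)$ annihilate $T$ has only terms of degree one in $x'',y'',z''$. These terms give \eqref{sys}.
\end{proof}

\section{Proof of Lemma \ref{forms}}\label{formsproof}

Write $\cB=Q+\Lambda$ with $Q$ symmetric and $\Lambda$ skew. Define the \emph{cosquare} $\theta$ by $\cB(v,u)=\cB(u,\theta v)$. It is an isometry that commutes with $H_\cB$, and
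\[
2Q(u,v)=\cB(u,(1+\theta)v),\qquad 2\Lambda(u,v)=\cB(u,(1-\theta)v).
\]
Let $M_-$ be the generalized eigenspace of $\theta$ for $-1$, of dimension $j$. Let $M_+$ be the sum of the others, of dimension $l=k-j$. The two spaces are orthogonal, $\Lambda$ is nondegenerate on $M_-$, and $Q$ is nondegenerate on $M_+$. So $j$ is even, and $\fh_\cB$ is the sum of the centralizer of the nilpotent element $X=\Lambda^{-1}Q\in\fsp(M_-)$ and the centralizer of $Q^{-1}\Lambda\in\fso(M_+)$.

We use standard facts on adjoint orbits \cite[Chapters 4, 6 and 7]{CM}. The centralizer of a nilpotent element of $\fsp_j$ with Jordan type $\lambda$ has dimension
\begin{equation}\label{cent}
\tfrac12\Big(\sum_i(\lambda_i^*)^2+\#\{\text{odd parts of }\lambda\}\Big),
\end{equation}
where $\lambda^*$ is the conjugate partition. This equals $\binom{j+1}2$ for rank $0$ and $\binom j2$ for rank $1$. For rank at least $2$ it is at most $\binom{j-1}2+1$, the value at $(2,2,1^{j-4})$. A nonzero adjoint orbit of $\fso_k$ has dimension at least $2k-6$ if $k\ge5$, and at least $2$ if $k=3,4$.

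If $l=0$, the lemma follows from \eqref{cent}. If $l=1$, then either $X=0$, in which case $Q$ has rank one and $\dim\fh_\cB=\binom k2$, or $\dim\fh_\cB\le\binom{k-1}2$.

If $j=0$ and $\Lambda\ne0$, then $\fh_\cB$ has codimension at least $k-1$ in $\fso_k$ for odd $k$, and at least $k-2$ for even $k$. This is the bound in (3). If $j=0$ and $\Lambda=0$, then $\fh_\cB=\fso_k$.

Finally let $j,l\ge2$. Then $\dim\fh_\cB\le\binom{j+1}2+\binom{k-j}2$, which is convex in $j$. At the ends of the range of $j$ it equals $\binom{k-1}2+5-k$ or, for even $k$ only, $\binom{k-1}2+1$. Since $k\ge4$, this gives (3). \qed

\section{Proof of Theorem \ref{main}, part one}\label{partone}

Let $m\ge5$ and $d(T)>\tau$. By \eqref{dimS}, case (3) of Lemma \ref{forms} gives $d(S_\cB)\le\tau$. So by Lemma \ref{slice} every $\cB_\pi$ falls under case (1) or (2). The admissible triples form an irreducible variety, and hence one of the following holds:
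\begin{enumerate}
\item[(I)] every $\cB_\pi$ is symmetric;
\item[(II)] some $\cB_\pi$ has symmetric part of rank one;
\item[(III)] every $\cB_\pi$ is skew.
\end{enumerate}
This section treats (I) and (II).

\subsection{A classical group survives}
Put $g=N-\tau$, so that $g=k-2$ for even $m$ and $g=k-1$ for odd $m$. Fix $\pi$ as in (I) or (II). Then $d(S)=N$, and so $d(S)-d(T)<g$.

In case (I) let $\Gamma=SO(k)$. In case (II), \S\ref{formsproof} shows that $\cB_\pi$ has an orthogonal summand $M_0$ of dimension $g$ on which it is skew, and we let $\Gamma=Sp(M_0)$. As a $\Gamma$-module, $\fh_{\cB_\pi}$ is $\fsp(M_0)$ for odd $m$ and $\fsp(M_0)\op M_0\op\BC$ for even $m$.

Every flag variety of $\Gamma$ other than a point has dimension at least $g-1$. Indeed, it maps onto a component of a Grassmannian of isotropic $j$-planes, whose dimension is $j(g-j)-\binom j2$ for $Sp(g)$ and $j(k-j)-\binom{j+1}2$ for $SO(k)$.

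Normalize $T_+$ as in Lemma \ref{slice}(1), and suppose that $\Gamma$ does not fix it. Then $T_+$ has a nonzero projection to a nontrivial irreducible $\Gamma$-module of positive weight. The $\Gamma\times\BC^*$-orbit of that projection is a cone, and the closure of its projectivization contains a flag variety. So this orbit has dimension at least $g$, which contradicts the lemma. Therefore \emph{$T$ is $\Gamma$-invariant}.

\subsection{Case (I)}\label{caseI}
If $k\ge4$, then $T=P\star\omega$ with $r=2$, by \eqref{schur}. If $k=3$, we must first exclude a component in $M^{\ot3}$. For weight reasons $(1,1,\gamma)$ is still admissible, and it is fixed by $\Gamma$. In its algebra we have $uv-vu=c\,u\times v$ for $u,v\in M$, where $c\ne0$ if that component is present. Take $u,v$ orthonormal. For small $t\neq0$ the functional $\gamma+t\,\omega(u\times v,\cdot)$ is admissible and vanishes on $u$ and $v$. Then (I) gives $c=0$.

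So $T=P\star\omega$ is $O(k)$-invariant for all $k\ge3$. Since $d(S)-d(T)<k$, Lemma \ref{slice}(2) and \eqref{dimS} give $\nu=3$. For $\epsilon=1$, a solution of \eqref{sys} with $p_A=p_B=p_C=0$ is zero. Hence $(p_A,p_B,p_C)=(e_1,0,0)$ occurs in some solution. The last two equations make $\phi_B,\phi_C$ multiples of $y_0,z_0$, so $P(e_1,\cdot,\cdot)$ is a multiple of $y_0z_0$. It is nonzero because $T$ is $1$-generic. The same holds in the other factors, so after rescaling $P=[100]+t(000)$. Adding a multiple of $x_0$ to $x_1$ removes $t$. This is row 1.

\subsection{Case (II)}
By \eqref{schur}, $T=P\star\omega$ with $\omega$ skew of rank $g$ and $r\in\{3,4\}$. By \eqref{dimS}, $M_0$ occurs $r$ times in $\tg_S$. Since $d(S)-d(T)<\dim M_0$, Lemma \ref{slice}(2) gives $\nu=r$. The next proposition completes this case.

\begin{proposition}\label{cores}
Let $\omega$ be skew, and let $P$ be a $1$-generic core with $r\le4$ and $\nu\ge r$. Then $P\star\omega$ is isomorphic to a tensor in rows 2--13.
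\end{proposition}

\begin{proof}
We may change coordinates as long as the lines of $x_0,y_0,z_0$ are preserved. A \emph{shift} adds to a coordinate $x_i$, $i\ge1$, a combination of earlier ones, and likewise for $y_i$ and $z_i$.

\emph{Step 1: general facts.} Here $\epsilon=-1$, and \eqref{sys} has the trivial solution $\sigma_0$, with $p_A=p_B=p_C=0$ and $(\phi_A,\phi_B,\phi_C)=(x_0,y_0,z_0)$. If $p_C=0$, the third equation gives $\phi_A=\lambda x_0$ and $\phi_B=\lambda y_0$. With $\zeta=\lambda z_0-\phi_C$, the other two become
\begin{equation}\label{pc}
P(p_A,\cdot,\cdot)=y_0\zeta,\qquad P(\cdot,p_B,\cdot)=-x_0\zeta .
\end{equation}
So a solution in which two of $p_A,p_B,p_C$ vanish is a multiple of $\sigma_0$. Also, the vectors $p_A$ in \eqref{pc} span at most a line, because some $P_z$ is nondegenerate. Let $R_A,R_B,R_C$ be the spaces of all $p_A,p_B,p_C$ that occur in solutions. It follows that each has dimension at least $\nu-2\ge r-2$.

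For two solutions $\sigma,\sigma'$, the first two equations give
\begin{equation}\label{pair}
P(p_A,p_B',\cdot)=\phi_B(p_B')\,z_0=-\phi_A'(p_A)\,z_0 .
\end{equation}
This identity and its cyclic versions show that $\beta(\sigma,\sigma'):=\phi_A(p_A')=\phi_B(p_B')=\phi_C(p_C')$ is a well-defined skew form on $\cZ$.

Suppose $\beta(\sigma,\sigma')\ne0$. Then $A'=(\ker\phi_A\cap\ker\phi_A')\op\langle p_A,p_A'\rangle$, and likewise for $B'$ and $C'$. By \eqref{sys} and \eqref{pair}, $P=P_1\star\beta|_{\langle\sigma,\sigma'\rangle}$ for a core $P_1$ of size $r-2$, which is $1$-generic by \eqref{det}. The solutions orthogonal to $\sigma$ and $\sigma'$ restrict injectively to solutions for $P_1$. So we may replace $P$ by $P_1$ and enlarge $\omega$.

We therefore assume $\beta=0$. Then every $\phi_A$ vanishes on $R_A$, and $P(R_A,R_B,\cdot)=0$. By $1$-genericity $\dim R_A+\dim R_B\le r$. The same statements hold cyclically.

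\emph{Step 2: $r\le2$.} The case $r=1$ is row 6. Let $r=2$. There is a nontrivial solution, so we may assume that $R_A$ and $R_B$ are nonzero. If $R_C\ne0$ too, then each $\phi$ is a multiple of $x_0$, $y_0$ or $z_0$. As in \S\ref{caseI}, $P$ reduces to $[100]$.

If $R_C=0$, then \eqref{pc} gives $P=(x_1y_0+x_0y_1)\zeta+x_0y_0\zeta'$, where $\zeta,\zeta'$ is a basis of $C'^*$. If $\zeta$ is a multiple of $z_0$, we again get $[100]$. Otherwise take $z_1=\zeta$ and shift $x_1$ to make $\zeta'$ a multiple of $z_0$. This is row 7.

\emph{Step 3: $r=3$.} Suppose first that $R_A,R_B,R_C$ are lines, each spanned by $e_2$. Then $\cZ/\BC\sigma_0$ is a subspace of $R_A\op R_B\op R_C$ of dimension at least $2$ that contains no coordinate axis. So it contains vectors with any one component zero and the other two nonzero. By \eqref{pc} and its cyclic versions, $P(e_2,\cdot,\cdot)$ is divisible by both $y_0$ and $z_0$, and similarly in the other factors. After rescaling and shifting $x_2,y_2,z_2$,
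\[
P=[200]+a(011)+b(101)+c(110)+t(111).
\]
If $t\ne0$, shifts of $x_1,y_1,z_1$, followed by shifts of $x_2,y_2,z_2$, remove $a,b,c$. This is row 8. If $t=0$, then $1$-genericity forces $abc\ne0$, which is row 3.

Otherwise we may assume that $R_C=\ker z_0$ and that $R_A,R_B$ are lines spanned by $e_2$. Subtracting multiples of $\sigma_0$, we consider only solutions with $\phi_C=0$. These map isomorphically onto $R_A\op R_B$. The solutions with $(p_A,p_B,p_C)$ equal to $(e_2,0,-w_1)$ and $(0,e_2,-w_2)$ give
\[
P(e_2,\cdot,\cdot)=\eta z_0,\quad P(\cdot,\cdot,w_1)=x_0\eta,\qquad
P(\cdot,e_2,\cdot)=\xi z_0,\quad P(\cdot,\cdot,w_2)=\xi y_0 .
\]
Here $w_1,w_2$ is a basis of $R_C$, and the linear forms $\xi,\eta$ vanish on $e_2$. By $1$-genericity, $\xi$ is independent of $x_0$ and $\eta$ is independent of $y_0$. Take $x_1=\xi$ and $y_1=\eta$, and take $w_1,w_2$ as the vectors $e_1,e_2$ of $C'$. After shifting $x_2$ and $y_2$,
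\[
P=t(000)+(210)+(120)+(011)+(102).
\]
Since $\det P_z=\pm tz_0^3$, we have $t\ne0$. This is row 9.

\emph{Step 4: $r=4$.} Now $R_A,R_B,R_C$ are planes. Choose coordinates with $R_A=\{x_0=x_1=0\}$, and likewise for $R_B$ and $R_C$. Then $P=P'+P''$, where each monomial of $P'$ has exactly one index greater than $1$, and $P''$ involves only the indices $0$ and $1$. Write $\phi_A=a_0x_0+a_1x_1$, $\phi_B=b_0y_0+b_1y_1$ and $\phi_C=c_0z_0+c_1z_1$.

By \eqref{sys}, $\Pi_A=P(R_A,\cdot,\cdot)$ is a plane in $\langle y_0z_0,y_1z_0,y_0z_1\rangle$. Let $\kappa_A,\lambda_A,\mu_A$ be the values on these three monomials of a linear functional with kernel $\Pi_A$. If $\kappa_A=0$, then $\lambda_A\mu_A\ne0$. Otherwise all of $\Pi_A$ would be divisible by $y_0$, or all of it by $z_0$, contradicting $1$-genericity. Define $\Pi_B,\Pi_C$ and their constants cyclically.

A solution is determined by the six coefficients $a_i,b_i,c_i$, and these annihilate
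\[
\begin{aligned}
f_A&=\kappa_A(b_0-c_0)+\lambda_Ab_1-\mu_Ac_1,\\
f_B&=\kappa_B(c_0-a_0)+\lambda_Bc_1-\mu_Ba_1,\\
f_C&=\kappa_C(a_0-b_0)+\lambda_Ca_1-\mu_Cb_1 .
\end{aligned}
\]
Since $\nu\ge4$, these three forms are dependent. No two are proportional: for instance, $f_A$ involves some $b_i$ and $f_B$ does not. So after scaling $f_A+f_B+f_C=0$. That is, $\kappa_A=\kappa_B=\kappa_C=:\kappa$, and $\lambda_A=\mu_C$, $\lambda_B=\mu_A$, $\lambda_C=\mu_B$.

If $\kappa\ne0$, scale it to $1$ and replace $x_1,y_1,z_1$ by $x_1-\lambda_Cx_0$, $y_1-\lambda_Ay_0$, $z_1-\lambda_Bz_0$. Then $\Pi_A=\langle y_1z_0,y_0z_1\rangle$, and cyclically. Thus $P'=F$ in suitable bases of $R_A,R_B,R_C$. If $\kappa=0$, rescaling $x_1,y_1,z_1$ gives $\Pi_A=\langle y_0z_0,y_1z_0-y_0z_1\rangle$, and cyclically. Thus $P'=E$.

Shifting the coordinates of index $2$ and $3$ by those of index $0$ and $1$ changes $P''$ by an arbitrary element of
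\[
\Sigma=\langle x_0,x_1\rangle\Pi_A+\langle y_0,y_1\rangle\Pi_B+\langle z_0,z_1\rangle\Pi_C .
\]
This space has dimension $6$ in both cases. For $F$, a complement to $\Sigma$ is spanned by $(000)$ and $(111)$. Rescaling then gives rows 5, 11, 12 and 13.

For $E$, a complement is spanned by $(110)$ and $(111)$, and $(110)\equiv(101)\equiv(011)$ modulo $\Sigma$. A shift of $x_1$ by $x_0$ preserves the three planes $\Pi$. If $(111)$ is present, such a shift removes $(110)$, and rescaling gives row 10. Otherwise we get row 4 or $P=E$. The last case is row 2, because $E=[300]\star\omega_2$ with $\omega_2$ skew of rank $2$.
\end{proof}

\subsection{The dimensions in the table}\label{dims}
Rows 1--4 follow from \eqref{dimS}. For the other cores, the determinants are as follows, up to sign.
\[
\begin{array}{c|cccccc}
\text{row}&5,11,12,13&6&7&8&9&10\\ \hline
\det P_x&x_0^2x_1^2&x_0&x_0^2&x_0^2x_1&x_0x_1^2&x_0^4\\
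\det P_y&y_0^2y_1^2&y_0&y_0^2&y_0^2y_1&y_0y_1^2&y_0^4\\
\det P_z&z_0^2z_1^2&z_0&z_1^2&z_0^2z_1&z_0^3&z_0^4
\end{array}
\]
So all the tensors are $1$-generic, by \eqref{det}.

In each of these rows $\nu=r$. For rows 6--9, the solutions described in Steps 1--3 exist. By the last assertion of Proposition \ref{coreprop} and Step 1, there are no others. For the cores of size $4$, every solution has $x_1(p_A)=0$, and cyclically. This follows from the determinant when $P'=F$, and from the coefficient of $y_1z_1$ in \eqref{sys} for row 10. So $\cZ$ is the common kernel of $f_A,f_B,f_C$, which has dimension $4$. Proposition \ref{coreprop} now gives
\[
d(P\star\omega)=\binom{n+1}2+rn+\dim\fp-2=N-\binom{r+1}2+\dim\fp-2 .
\]
It remains to find $\dim\fp$. It is $2$ in row 6. In row 7, $\fp$ also preserves the line of $z_1$. This leaves $8$ parameters subject to $4$ independent equations, so $\dim\fp=4$.

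In rows 8 and 9 the core is not skeletal, so $\dim\fp\le d(P)+2\le7$ by Lemma \ref{slice} with $m=3$. Row 8 has a diagonal torus of dimension $5$, and the shifts of $(x_2,y_2,z_2)$ by $(ax_0,by_0,cz_0)$ with $a+b+c=0$. Row 9 has a torus of dimension $4$, and the shifts of $(x_2,z_1)$ by $(ax_0,-az_0)$, of $(y_2,z_2)$ by $(by_0,-bz_0)$, and of $(x_2,y_2)$ by $(cx_1,-cy_1)$. So $\dim\fp=7$ in both rows.

Let $r=4$. Then $\fp$ preserves $R_A,R_B,R_C$. This follows from Lemma \ref{factor} when $P'=F$. In row 10 it holds because these spaces are the kernels of the restriction of $P$ to $x_0=y_0=z_0=0$. So an element of $\fp$ induces an action $h$ on $\langle x_0,x_1\rangle$, $\langle y_0,y_1\rangle$ and $\langle z_0,z_1\rangle$. The conditions on $h$ are that it preserve the three lines and the three planes $\Pi$, and that $h\cdot P''\in\Sigma$. Such an $h$ determines the action on $R_A,R_B,R_C$, and it determines the $12$ shift coefficients up to a space of dimension $12-\dim\Sigma=6$.

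For $P'=F$, the action $h$ is diagonal, with $6$ parameters, and each monomial of $P''$ imposes one condition. So $\dim\fp=12,11,11,10$ in rows 5, 11, 12, 13. In row 10, $h$ is triangular, with the same difference of diagonal entries in the three factors. This gives $7$ parameters, on which $(111)$ imposes two conditions, so $\dim\fp=11$. These values give the dimensions in the table.

\section{End of proof of Theorem \ref{main}: the remaining case}\label{parttwo}

Assume that every $\cB_\pi$ is skew, so that $m$ is even. In this section we allow $m\ge4$.

\subsection{Outline}
Step 1 shows that $\cA$ is quadratic and alternative. Steps 2 and 3 treat such algebras without and with a nontrivial idempotent. Quadratic alternative algebras have been studied in general, see \cite{Eld}, but we prove what we need directly.

\subsection{Step 1}
Let $(x,y)$ be part of an admissible triple, and let $\cA=\cA_{x,y}$. The pairs $(\gamma,u)$ with $\gamma(1)=\gamma(u)=0$ form an irreducible quadric. By hypothesis $\gamma(u^2)=0$ on the nonempty open subset where $\gamma\in\Omega_C$, and hence on the whole quadric. Therefore
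\begin{equation}\label{quad}
u^2\in\langle1,u\rangle\qquad\text{for all }u\in\cA .
\end{equation}
Let $u$ correspond to $\tilde x\in A$. Then $\sL_u$ is the endomorphism $X=T_x^{-1}T_{\tilde x}$ of $B$, which does not depend on $y$. By \eqref{quad}, the vectors $y,Xy,X^2y$ are dependent for general $y$. So the minimal polynomial of $X$ has degree at most $2$, say $\sL_u^2=a\sL_u+b$. Applying this to $1$ gives $u^2=au+b$, whence $\sL_u^2=\sL_{u^2}$. By symmetry $\sR_u^2=\sR_{u^2}$. Thus $\cA$ is alternative.

\subsection{Step 2}
Suppose that $0$ and $1$ are the only idempotents. By \eqref{quad}, each element is a scalar plus an element of square zero. The elements of square zero form the hyperplane $J=\{u:\operatorname{tr}\sL_u=0\}$, so they anticommute. If $u,v\in J$ and $uv=c+w$ with $w\in J$, then $0=u(uv)=cu+\sR_wu$. Since $\sR_w$ is nilpotent, $c=0$. So $J$ is a subalgebra, and $u(vw)$ is alternating on $J$.

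It follows that $u(v(wt))=(wt)(uv)$. The left side is alternating in all four arguments, so it is unchanged when the pairs $(u,v)$ and $(w,t)$ are exchanged. The right side changes sign. Hence all products of four elements of $J$ vanish, and $J$ has a nonzero annihilator in itself.

Fix $\gamma\in\Omega_C$. Since $\gamma(uv)$ is nondegenerate, this annihilator is a line $\BC s$ with $\gamma(s)=1$. For $u,v\in M=J\cap\ker\gamma$ write
\[
uv=\omega(u,v)s+u\times v,\qquad u\times v\in M .
\]
Then $\omega$ is symplectic, and $\varphi(u,v,w)=\omega(u,v\times w)=\gamma(u(vw))$ is alternating. The span $I$ of the products $u\times v$ is isotropic, and $\varphi\in\Lambda^3I$ when $M^*$ is identified with $M$. Thus $T$ is the tensor of row 2 plus a nonzero multiple of $\varphi$. Conversely, any $\varphi\in\Lambda^3I$ with $I$ isotropic satisfies $M\times I=0$, and so defines an alternative algebra with $1$-generic structure tensor.

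A derivation preserves $J$ and $\BC s$. So it has the form $s\mapsto cs$ and $u\mapsto Xu+\omega(w,u)s$ for $u\in M$, with $w\in M$. The conditions are that $X$ is a derivation of $\times$ and that
\[
\omega(Xu,v)+\omega(u,Xv)=c\,\omega(u,v)+\varphi(w,u,v).
\]
For each $w$ they are satisfied by $c=0$ and $Xu=-\frac12w\times u$. For $w=0$ they say that $X$ lies in the annihilator of $\times$ in $\fsp(M)\op\BC\,\mathrm{Id}$. Let $O=\BC^*\cdot Sp(M)\cdot\varphi$. Lemma \ref{der} gives
\[
d(T)=2m-2+k+\binom{k+1}2+1-\dim O=N+k-\dim O .
\]
If $\varphi=0$ we have row 2. Otherwise $\dim I\ge3$, so $k\ge6$. The group $GL(I)$ is induced by $Sp(M)$, so $\overline O$ contains a nonzero decomposable element of $\Lambda^3I$. The orbit of that element is the cone over the Grassmannian of isotropic $3$-planes, of dimension $3k-11$. Hence $d(T)\le N-2k+11$, which exceeds $\tau=N-k+2$ only for $k=6$ and $k=8$. For these values $\dim I\le4$, so $\varphi$ is itself decomposable and equality holds. This gives the two tensors in (b).

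\subsection{Step 3}
Suppose that $1=e_1+e_2$ with $e_1,e_2$ nonzero idempotents. We use the Peirce decomposition \cite[Chapter III]{Sch}: $\cA=\bigoplus\cA_{ij}$, where $\cA_{ij}=\{a:e_ia=a=ae_j\}$. It satisfies $\cA_{ij}\cA_{jl}\subset\cA_{il}$ and $\cA_{ij}^2\subset\cA_{ji}$, all other products vanish, and elements of $Y=\cA_{12}$ and of $Y'=\cA_{21}$ have square zero.

Suppose $a\in\cA_{11}\setminus\BC e_1$. Applying \eqref{quad} to $a+ce_2$ shows that every $c\in\BC$ satisfies one fixed monic quadratic equation, which is absurd. So $\cA_{ii}=\BC e_i$. Applying \eqref{quad} to $u+u'$, with $u\in Y$ and $u'\in Y'$, gives $uu'=\langle u,u'\rangle e_1$ and $u'u=\langle u,u'\rangle e_2$ for a single bilinear pairing. The linearized alternative law reads
\begin{equation}\label{cliff}
u(u'b)+u'(ub)=\langle u,u'\rangle\,b\qquad(b\in\cA).
\end{equation}
Every derivation sends $e_1$ into $Y\op Y'$. Let $\fd$ be the space of derivations that kill $e_1$. These preserve $Y$, $Y'$ and the pairing, and Lemma \ref{der} gives $d(T)\le3m-4+\dim\fd$.

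\emph{The pairing is nonzero.} Choose $f\in Y$ and $f'\in Y'$ with $\langle f,f'\rangle=1$. Let $Y_0\subset Y$ and $Y_0'\subset Y'$ be the orthogonals of $f'$ and $f$. For $u'\in Y_0'$, \eqref{cliff} gives $u'=f(f'u')$, and $f'u'\in Y_0$ because $\sL_{f'}^2=0$. So $Y_0'\subset fY_0$, and by symmetry both spaces have dimension $(m-4)/2$.

For $D\in\fd$, the pair $(Df,Df')$ lies in a hyperplane of $Y\op Y'$. If this pair is zero, then $D$ preserves $Y_0$ and is determined by its restriction to $Y_0$. Hence
\[
d(T)\le3m-4+(m-3)+\frac{(m-4)^2}4=\frac{m^2}4+2m-3<\tau .
\]

\emph{The pairing is zero.} Let $Z=\{u\in Y:uY=0\}$, and define $Z'\subset Y'$ in the same way. By \eqref{cliff}, $Y^2\subset Z'$ and $Y'^2\subset Z$. For $u\in Z$ and $\gamma\in\Omega_C$, the functional $b\mapsto\gamma(ub)$ is a multiple of the $e_2$-coordinate of $b$. So $\dim Z\le1$, and likewise $\dim Z'\le1$.

The products on $Y$ and $Y'$ are thus given by skew forms with kernels $Z$ and $Z'$. Let $n$ and $n'$ be their ranks. Since $m$ is even, $\dim Z=\dim Z'$. If both were zero, we would have $Y=Y'=0$ and $m=2$. So both are lines, and $m=n+n'+4$.

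An element of $\fd$ acts by scalars on $Z$ and $Z'$. It acts on $Y/Z$ and $Y'/Z'$ by conformal symplectic maps whose multipliers are these scalars. Therefore
\[
d(T)\le3m-4+2+n+n'+\binom{n+1}2+\binom{n'+1}2=N-nn' .
\]
If $n,n'\ge2$, then $m\ge8$ and $nn'\ge m-4$, so $d(T)\le\tau$.

Otherwise we may assume $n'=0$. Write $Y=M\op\BC\alpha$ with $\alpha\in Z$, and $Y'=\BC\alpha'$, so that $uv=\omega(u,v)\alpha'$ on $M$. Take $x_0,\dots,x_3$ to be the coefficients of $e_1,e_2,\alpha',\alpha$ in the left factor. Take $y_0,\dots,y_3$ to be the coefficients of $e_2,e_1,\alpha,\alpha'$ in the right factor. Take $z_0,\dots,z_3$ to be the values of a functional on $\alpha',\alpha,e_2,e_1$. The structure tensor becomes
\[
F+x_0\langle y'',z''\rangle+y_0\langle x'',z''\rangle+z_0\,\omega(x'',y'')\simeq F\star\omega ,
\]
which is row 5.

\subsection{Conclusion of the proofs}
This completes the list in Theorem \ref{main}. Rows 1--4 are distinct by \S\ref{skel}. The remaining tensors are distinguished from these and from one another by three invariants: $d(T)$, the multiplicities of the factors of the three determinants, and the restriction of $T$ to $x_0=y_0=z_0=0$. The last is an invariant because $x_0,y_0,z_0$ are the factors of highest multiplicity. It is zero in row 11, of rank one in rows 10 and 12, and $\lambda_1\wedge\lambda_2\wedge\lambda_3$ in (b).

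For sharpness, let $\Lambda_j$ denote a symplectic form of rank $j$. For odd $m$ take $\cB=(1)\op(\Lambda_{k-1}+\lambda^2)$, with $\lambda$ a nonzero linear form. For even $m$ take $\cB=\Lambda_{k-2}\op\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$ with $q\ne0,\pm1$. By \S\ref{formsproof} these forms attain the bounds in Lemma \ref{forms}(3), so $d(S_\cB)=\tau$. In the even case the cosquare has eigenvalues $q^{\pm1}$, so we obtain infinitely many isomorphism classes. This proves Theorem \ref{main}.

Theorem \ref{allm} follows for $m\ge5$, since then $\tau<N$. For $m=2,3$ there is a single skeletal tensor, it has $d=N$, and Lemma \ref{slice} applies. Let $m=4$, so that $N=\tau=10$. By Lemma \ref{forms}, every skeletal tensor has $d=10$, except row 2. If some $\cB_\pi$ is not skew, then $d(T)\ge10$ forces $T$ to be skeletal, by Lemma \ref{slice}. If every $\cB_\pi$ is skew, Steps 2 and 3 leave only row 2 and $F$. Finally $d(F)=10$, by \S\ref{dims} and the bound in Step 3. \qed

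\section{Proof of Theorem \ref{struct}}\label{structproof}

\begin{lemma}\label{irr}
A semisimple Lie algebra acting faithfully and irreducibly on $\BC^a$, other than $\fsl_a$, $\fso_a$ and $\fsp_a$, has dimension at most $a^2/4+a$.
\end{lemma}

\begin{proof}
If it is not simple, it lies in $\fsl_b\op\fsl_c$ with $bc=a$ and $b,c\ge2$, so its dimension is at most $a^2/4+2$. For a simple algebra, the nontrivial irreducible modules of dimension less than that of the algebra are known \cite{AVE}. Up to automorphisms and apart from the defining modules, they are:
\begin{itemize}
\item $S^2$ and $\Lambda^2$ for $\fsl_j$, and $\Lambda^3$ for $\fsl_6,\fsl_7,\fsl_8$;
\item the primitive $\Lambda^2$ for $\fsp_j$, and the primitive $\Lambda^3$ for $\fsp_6$;
\item the spin and half-spin modules of $\fso_j$ for $7\le j\le14$;
\item the smallest modules of $G_2,F_4,E_6,E_7$.
\end{itemize}
In each case where the image is not $\fsl_a$, $\fso_a$ or $\fsp_a$, the algebra has dimension at most $3a$. This settles $a\ge8$. For $a\le7$ the only cases are $\fsl_2$ with $a\ge4$, $\fsl_3$ with $a=6$, and $G_2$ with $a=7$. They satisfy the bound.
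\end{proof}

Fix $(x,y,\gamma)\in\Omega_A\times\Omega_B\times\Omega_C$. Let $K$ be the identity component of the subgroup of $GL(A)\times GL(B)\times GL(C)$ that fixes $T$, $x$, $y$ and $\gamma$, and let $\fk$ be its Lie algebra. Then $d(T)\le3m-2+\dim K$. The group $K$ acts faithfully on $W=\cA_{x,y}$ by automorphisms, and it preserves the nondegenerate form $\cB(u,v)=\gamma(uv)$. We identify all three factors with $W$, so that $T(u,v,w)=\gamma((uv)w)$. It suffices to prove
\begin{equation}\label{goal}
\dim K\le\frac{m^2+n(T)^2}4+m .
\end{equation}

\subsection{A composition series}
Let $V$ be an irreducible $K$-submodule of an eigenspace of the cosquare, with eigenvalue $\lambda$. Then $\cB(v,w)=\lambda\cB(w,v)$ for $v\in V$ and all $w$. So the left and right orthogonals of $V$ agree, and $V$ is either isotropic or nondegenerate.

Put $W_0=W$. As long as $W_j$ contains an isotropic submodule $V_j$ of this kind, put $W_{j+1}=V_j^\perp/V_j$, with the induced form. The last space $W_*$ is an orthogonal sum of irreducible modules $U_i$, on each of which the form is symmetric or skew. The composition factors of $W$ are the $V_j$, the $V_j^*$ and the $U_i$. Write $m_j,m_*,a_j,b_i$ for the dimensions of $W_j,W_*,V_j,U_i$.

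Consider the image of $\fk$ in $\fgl(W_j)$, and let $\fe_j$ be the set of its elements that vanish on $V_j^\perp$. Such an element $X$ has image in $V_j$. It is determined by the form $\cB(Xw,w')$ on $W_j/V_j^\perp\simeq V_j^*$, and this form equals $-\lambda^{-1}\cB(Xw',w)$. So $\fe_j$ is a submodule of $S^2V_j$ or of $\Lambda^2V_j$.

An element of that image which acts as zero on $V_j$ and on $W_{j+1}$ is determined modulo $\fe_j$ by a map $W_{j+1}\to V_j$. Let $\bar\fk$ be the image of $\fk$ in $\bigoplus\fgl(V_j)\op\bigoplus\fgl(U_i)$, which is reductive. Since $m_j^2/4-m_{j+1}^2/4=a_jm_{j+1}+a_j^2$, we get
\begin{equation}\label{count}
\dim K\le\dim\bar\fk+\sum_j(a_jm_{j+1}+\dim\fe_j)
=\frac{m^2-m_*^2}4+\dim\bar\fk+\sum_j(\dim\fe_j-a_j^2).
\end{equation}
The center of $\bar\fk$ acts by a scalar on each $V_j$ and by zero on each $U_i$. Divide the dimension of each simple ideal of $\bar\fk$ equally among those $V_j$ and $U_i$ on which it acts nontrivially. Let $c(V_j)$ and $c(U_i)$ be the resulting totals. Then
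\[
\dim\bar\fk\le\sum_j\big(c(V_j)+1\big)+\sum_ic(U_i).
\]

\subsection{The isotropic factors}
We claim that
\begin{equation}\label{iso}
c(V_j)+1+\dim\fe_j-a_j^2\le2a_j .
\end{equation}
Write $V=V_j$ and $a=a_j$. If $c(V)\le\binom{a+1}2$, the left side is at most $a+1$. By Lemma \ref{irr}, the only other possibility is that a simple ideal $\fs$ acts on $V$ as $\fsl(V)$ and acts trivially on all the other $V_l$ and on all the $U_i$. The left side of \eqref{iso} is then $\dim\fe_j$.

Suppose $\dim\fe_j>2a$. Then $\fe_j=S^2V$ with $a\ge4$, or $\fe_j=\Lambda^2V$ with $a\ge6$. Lift $\fs$ to a Levi subalgebra of $\fk$. As an $\fs$-module, $W=M\op W'$, where $M=V\op V^*$ and $W'$ is trivial. By complete reducibility $\fk$ contains a copy $\fe$ of $\fe_j$. This module occurs only once in $\fgl(W)$, namely in $\Hom(V^*,V)$.

There are no $\fs$-invariants in $M$ or $M^{\ot3}$. The $\fs$-invariant bilinear forms on $M$ are the combinations of the pairings on $V\times V^*$ and $V^*\times V$. Those that are also $\fe$-invariant are the multiples of one nondegenerate form $\omega$, which is skew for $S^2V$ and symmetric for $\Lambda^2V$. Hence $T$ is invariant under $H_\omega$, acting trivially on $W'$.

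Since $1\in W'$, the identity component of $H_\omega$ lies in $K$. It acts irreducibly on $M$. So $W$ has a $K$-composition factor of dimension at least $2a$ on which $\fs$ acts nontrivially. But the only composition factors on which $\fs$ acts nontrivially are $V$ and $V^*$. This contradiction proves \eqref{iso}.

\subsection{The nondegenerate factors}
By Lemma \ref{irr}, $c(U_i)\le b_i^2/4+b_i$, unless a simple ideal acts on $U_i$ as $\fsp(U_i)$ with $b_i\ge4$, or as $\fso(U_i)$ with $b_i\ge7$, and acts trivially on all other factors. Call such an index $i$ \emph{exceptional}. For exceptional $i$, lifting the ideal to $\fk$ and applying \eqref{schur} gives $b_i\le n(T)$. Also $c(U_i)\le b_i^2/2+b_i$.

If there are exceptional indices, let $b$ be the largest of the corresponding $b_i$, and otherwise let $b=0$. Every other exceptional $i$ satisfies $b_i^2/4\le bb_i/2$, so
\[
\sum_ic(U_i)-\frac{m_*^2}4\le m_*+\sum_{i\text{ exceptional}}\frac{b_i^2}4-\sum_{i<l}\frac{b_ib_l}2\le m_*+\frac{b^2}4 .
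\]
Combining this with \eqref{count}, \eqref{iso} and $2\sum a_j=m-m_*$ gives \eqref{goal}.

\subsection{Sharpness}
Write $k=n+2j$. Take $\cB=\Lambda+Q$, where $\Lambda$ is symplectic and $\Lambda^{-1}Q$ is nilpotent of Jordan type $(2^j,1^n)$. By \eqref{dimS} and \eqref{cent},
\[
d(S_\cB)=\frac{m^2+n^2}4+2m+\frac n2-2\ge\frac{m^2+n^2}4+2m .
\]
Since $\cB$ has a symplectic orthogonal summand of rank $n$, we have $n(S_\cB)\ge n$.

The algebra $\tg_{S_\cB}$ is the sum of $\fh_\cB$ and a solvable ideal. By \cite[Theorem 6.1.3]{CM} it therefore has a Levi subalgebra contained in $\fsp_n\op\fso_j$, which acts on $A$ as $\BC^n\op\BC^j\op\BC^j\op\BC^2$. Suppose $S_\cB\simeq P\star\omega$ with $\omega$ of rank greater than $n$. Then $\fh_\omega$ is simple, so it can be conjugated into this Levi subalgebra. It acts on $A$ with exactly one nontrivial irreducible summand. That summand must lie in $\BC^n$, which is too small. So $n(S_\cB)=n$. \qed

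\section{Border rank bounds}\label{br}

If a $1$-generic tensor has border rank $m$, then by Strassen's equations \cite{Str} the endomorphisms $T_x^{-1}T_{\tilde x}$, $\tilde x\in A$, commute with one another. So every $\cA_{x,y}$ is commutative and every $\cB_\pi$ is symmetric. Case (I) of \S\ref{partone} gives the following strengthening of the minimal border rank statement in \cite[\S7]{CGLV}.

\begin{corollary}
Let $m\ge5$. A $1$-generic tensor of border rank $m$ is either isomorphic to $T_{CW,m-2}$ or satisfies $d(T)\le\tau$.
\end{corollary}

\end{document}
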